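\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.9cm,vmargin=3.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{(\roman{enumi})}
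\begin{document}

\title{Symplectophagy between commuting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dickstein, Ganor and Zapolsky showed that a genuine symplectophagy between commuting compact subsets of $\C^n$ forces an inequality between Gromov width and displacement energy. We prove that it forces much more, in every symplectic manifold: the swallowed set must lie in the target from the start, up to a set of measure zero. No regularity is assumed, and an example in $\C^4$ shows that the null set cannot be removed from the statement. We also strengthen their three applications. For instance, a ball admits no weak symplectophagy into a closed set which misses a single Hopf circle on its boundary, and this is optimal. The main tool is a persistence theorem for one-sided contact under Hamiltonian isotopies.
\end{abstract}

\tableofcontents

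\section{Introduction and main results}\label{s:intro}

A symplectic embedding may exist and yet be out of reach of any isotopy confined to a given region. The symplectic camel is the classical instance. Dickstein, Ganor and Zapolsky \cite{DGZ} recently introduced a family of problems of this kind, called \emph{symplectophagies}, in which a set $B$ has to be moved into a set $A$ without leaving $A\cup B$. When $A$ and $B$ commute, they obtained obstructions from Varolg\"une\c s's relative symplectic cohomology \cite{Va}. These obstructions compare the symplectic sizes of the sets involved.

In the present paper we show that for genuine symplectophagies size plays no role: commutation alone rules them out as soon as $B\setminus A$ has positive volume. The proof uses no holomorphic curves. It rests on conservation of volume and on the Hamiltonian flows which preserve $B$. The technical heart is the persistence theorem, Theorem \ref{thm:persistence}, which also gives new obstructions to weak symplectophagies.

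\subsection{Definitions and examples}\label{ss:defs}

Throughout, $(M,\omega)$ is a symplectic manifold of dimension $2n$ without boundary. Volumes and integrals are taken with respect to $\omega^n$. Isotopies are smooth, are parametrized by $[0,1]$, and start at the identity. The next two definitions are those of \cite{DGZ}.

\begin{defin}
Let $A,B\subset M$. A \tb{weak symplectophagy of $B$ into $A$} is a Hamiltonian isotopy $(\phi_t)_t$ with $\phi_1(B)\subset A$ and $\phi_t(B)\subset A\cup B$ for all $t$. It is \tb{genuine} if also $\phi_t(A\cap B)\subset A$ for all $t$.
\end{defin}

\begin{defin}
Closed sets $A,B\subset M$ \tb{commute} if $A=f^{-1}(0)$ and $B=g^{-1}(0)$ for some Poisson commuting $f,g\in C^\infty(M)$. Equivalently, they are preimages of closed sets under one involutive map.
\end{defin}

The basic examples of commuting sets are the \tb{toric} ones, that is, preimages of closed sets under a toric moment map $\Phi$. On $\C^n$ we take $\Phi(z)=\pi(|z_1|^2,\dots,|z_n|^2)$, and on $\C P^n$ the standard moment map onto the unit simplex. We write $\ol B{}^{2n}(b)=\{\pi\|z\|^2\leq b\}$, and denote Gromov width by $c_G$ and displacement energy by $e$.

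Each of the following examples violates exactly one hypothesis of our main theorem.

\begin{exam}\label{ex:boxes}
Let $A,B\subset\R^{2n}$ be congruent cubes with a common face. A translation is a genuine symplectophagy of $B$ into $A$, as noted in \cite{DGZ}. These sets do not commute.
\end{exam}

\begin{exam}\label{ex:torus}
The annuli $A=[-\frac14,0]\times S^1$ and $B=[0,\frac14]\times S^1$ in $\R^2/\Z^2$ commute. A translation satisfies all the inclusions required of a genuine symplectophagy. It is symplectic, but not Hamiltonian.
\end{exam}

\begin{exam}\label{ex:half}
Cut $\ol B{}^4(1)$ into the toric halves $X=\{|z_1|\leq|z_2|\}$ and $Y=\{|z_2|\leq|z_1|\}$. A path of unitary maps ending at the exchange of coordinates is a weak symplectophagy of $Y$ into $X$, which is not genuine. Here $c_G(X\cup Y)=1>\frac12\geq e(X)$.
\end{exam}

\paragraph*{Organization of the paper} The results are stated in Section \ref{ss:main} and the persistence theorem in Section \ref{ss:obst}. Section \ref{ss:disc} discusses related work. In Section \ref{s:sym} we turn the persistence theorem into obstructions to symplectophagy, and in Section \ref{s:proofs} we prove the main results. The persistence theorem itself is proved in Section \ref{s:pers}.

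\subsection{Main results}\label{ss:main}

Let $X,Y\subset\C^n$ be commuting compact sets. The general theorem of \cite[Theorem 1.19]{DGZ} says that a weak symplectophagy of $Y$ into $X$ implies
\begin{equation}\label{eq:weak}
c_G(Y)\leq e(X\cap Y)\,,
\end{equation}
and that a genuine one implies
\begin{equation}\label{eq:genuine}
c_G(X\cup Y)\leq e(X)\,.
\end{equation}
Both inequalities extend to closed manifolds. This follows from \cite[Theorem 1.20]{DGZ} and the bound of Gromov width by torsion recorded in \cite[Remark 1.2]{AD}, where it is credited to Dickstein, Ganor and Zapolsky. Our main result replaces \eqref{eq:genuine} with the following.

\begin{thm}\label{thm:main}
Let $(M,\omega)$ be any symplectic manifold, and let a closed set $A\subset M$ commute with a compact set $B\subset M$. If there is a genuine symplectophagy of $B$ into $A$, then
$$\Vol(B\setminus A)=0\,.$$
\end{thm}

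\begin{coroll}\label{cor:main}
In this situation $\Int(A\cup B)=\Int A$. In particular, a compact set which is the closure of its interior admits a genuine symplectophagy into a closed set commuting with it if and only if it is already contained in that set.
\end{coroll}

\begin{proof}
The set $\Int(A\cup B)\setminus A$ is open and has volume zero, so it is empty. For the converse in the last assertion, use the constant isotopy.
\end{proof}

Thus $c_G(X\cup Y)=c_G(X)$, and \eqref{eq:genuine} reduces to Hofer's inequality $c_G(X)\leq e(X)$ \cite{Ho}. It is natural to expect the conclusion $B\subset A$ for all commuting sets. This is false, so the null set in Theorem \ref{thm:main} is really there.

\begin{thm}\label{thm:example}
There are commuting compact sets $A,B\subset\C^4$ with $B\not\subset A$ which admit a genuine symplectophagy of $B$ into $A$.
\end{thm}

By Example \ref{ex:half}, Theorem \ref{thm:main} fails for weak symplectophagies. Our method nevertheless obstructs them, often with no commutation assumption. The first theorem of \cite{DGZ} excludes a weak symplectophagy of a ball into the union of a narrower cylinder and a compact toric set disjoint from the ball. Such a target misses a \tb{Hopf circle}, that is, the intersection of the boundary sphere with a complex line through the origin. This is all that is needed.

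\begin{thm}\label{thm:ball}
Let $Y=\ol B{}^{2n}(b)$ and let $W\subset\partial Y$ be compact. The following are equivalent:
\begin{enumerate}
\item $W$ contains a Hopf circle;
\item there is no weak symplectophagy of $Y$ into any closed set $X\subset\C^n$ disjoint from $W$.
\end{enumerate}
\end{thm}

Next we consider general toric sets. Call $B'\subset\R^n$ \tb{rationally ruled at $p$} if there are an open ball $V$ about $p$ and $m\in\Z^n\setminus\{0\}$ such that $B'\cap V$ is a union of chords of $V$ parallel to $m$.

\begin{thm}\label{thm:toric}
Let $M$ be $\C^n$ or a closed toric manifold. Let $B'\subset\Phi(M)$ be compact, let $p\in B'\cap\Int\Phi(M)$, and assume one of the following:
\begin{enumerate}
\item $p$ is an extreme point of the convex hull of $B'$;
\item $B'$ is the closure of its interior and is not rationally ruled at $p$.
\end{enumerate}
Then there is no weak symplectophagy of $\Phi^{-1}(B')$ into any closed set disjoint from $\Phi^{-1}(p)$.
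\end{thm}

The last result concerns the two remaining applications in \cite{DGZ}.

\begin{thm}\label{thm:appl}\leavevmode
\begin{enumerate}
\item Let $0<\delta<c$ and $\epsilon_2,\dots,\epsilon_n>0$, with $c+\epsilon_2+\dots+\epsilon_n<1$. In $\C P^n$ there is no weak symplectophagy of $\Phi^{-1}([0,c]\times\{(\epsilon_2,\dots,\epsilon_n)\})$ into $\Phi^{-1}(\{x_1\leq\delta\})$.
\item Let $0<a<b$, let $S=\{z\in\C^k\,|\,a\leq\pi\|z\|^2\leq b\}$, and let $X,Y\subset\C^n$ be nondegenerate closed toric polydisks. There is no weak symplectophagy of $S\times Y$ into $\ol B{}^{2k}(a)\times X$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem 1.13 of \cite{DGZ} is item (i) for $n=2$, $\epsilon_2<\frac13$ and $\delta<1-2\epsilon_2<c$, and a version in higher dimensions is suggested there. Our range $\delta<c$ is the full one, since otherwise the first set lies in the second. Theorem 1.15 of \cite{DGZ} is item (ii) for genuine symplectophagies.
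\end{rem}

\subsection{Obstructions from symmetries}\label{ss:obst}

Call a closed set $B\subset M$ \tb{full} if each neighborhood of each of its points meets it in positive volume. For such $B$, let $\cS(B)$ consist of the functions $F\in C^\infty_c(M)$ whose Hamiltonian flow preserves $B$. This is a vector space (Lemma \ref{lem:sym}). For $q\in M$ put
$$\cD_q(B)=\{X_F(q)\,|\,F\in\cS(B)\}\subset T_qM\,,\qquad\rk(q)=\dim\cD_q(B)\,.$$
We call $\rk(q)$ the \tb{rank} of $q$. A set is \tb{invariant} if it is preserved by the flows of all $F\in\cS(B)$. Given a closed set $A$, a point $z\in B$ is \tb{free} if some $F\in\cS(B)$ satisfies $F(z)\neq0$ and $\supp F\cap A=\varnothing$.

\begin{thm}[Persistence]\label{thm:persistence}
Let $B$ be compact and full, let $A$ be closed, and let $(\phi_t)_t$ be a Hamiltonian isotopy with $\phi_t(B)\subset A\cup B$ for all $t$. If $z\in B$ is free, then at least one of the following holds:
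\begin{enumerate}
\item for every $t$, the sets $\phi_t(B)$ and $B$ coincide near $z$;
\item for some $T\in(0,1]$, the point $y=\phi_T^{-1}(z)$ lies in every closed invariant set containing $z$, in particular in $B$, and $\rk(y)<\rk(z)$.
\end{enumerate}
\end{thm}

In words, a free point cannot be vacated until a point of smaller rank has been carried onto it. For commuting sets all points of $B\setminus A$ are free, and we look at one of least rank among them. A point of smaller rank would have to come from $A\cap B$, which is what a genuine symplectophagy forbids.

\subsection{Discussion}\label{ss:disc}

Our results belong to the theory of non-removable intersections. By a theorem of Sullivan \cite{Sul}, brought into symplectic topology by Laudenbach and Sikorav \cite{LS}, a contact between hypersurfaces can be removed if it carries no compact invariant set of the characteristic flow. For the ball see Opshtein \cite[Lemma 3.2]{Op}. The implication (ii)$\Rightarrow$(i) in Theorem \ref{thm:ball} is an application of this known idea.

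In the other direction, Paternain, Polterovich and Siburg \cite{PPS} prove boundary rigidity for Lagrangians by integrating a one-sided inequality against an invariant measure. Cieliebak and Mohnke \cite[Proposition B.1]{CM} show by an open-and-closed argument that a closed Lagrangian in the sphere stays there under Hamiltonian isotopies which keep it in the ball. Theorem \ref{thm:toric}(i) is an easy variant of these arguments. Theorem \ref{thm:persistence} differs in that the one-sided constraint holds only in an open set, and the sets have no regularity.

Lemma \ref{lem:energy} below is the usual energy method for domains of dependence. The use of $\cD_q(B)$ and of its dimension is borrowed from the orbit theorem of Sussmann \cite{Sus} and its version for singular spaces by \'Sniatycki \cite{Sn}.

We neither reprove nor improve the inequality \eqref{eq:weak} for general commuting sets. Our obstructions to weak symplectophagy complement it. They also use the inclusion $\phi_t(B)\subset A\cup B$ exactly, and say nothing about isotopies which satisfy it only approximately.

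\section{Symmetries of closed sets}\label{s:sym}

\subsection{Elementary properties}

For a closed set $B$, let $B^\sharp\subset B$ be the set of points all of whose neighborhoods meet $B$ in positive volume. Then $B^\sharp$ is full and $\Vol(B\setminus B^\sharp)=0$. Two full sets which agree almost everywhere in an open set agree everywhere in it.

\begin{defin}
Let $B$ be full and $O\subset M$ open. A smooth function $F$ is a \tb{symmetry of $B$ on $O$} if $X_F\one_B=0$ on $O$ in the sense of distributions, that is, if
$$\int_BX_FK=0\quad\text{for all }K\in C_c^\infty(O)\,.$$
\end{defin}

This condition is local and depends only on $B\cap O$.

\begin{lemma}\label{lem:sym}\leavevmode
\begin{enumerate}
\item $F$ is a symmetry of $B$ on $O$ if and only if the local flow of $X_F$ in $O$ preserves $B$. Thus $\cS(B)$ is the vector space of compactly supported symmetries of $B$ on $M$.
\item If $dG$ is a combination, with smooth coefficients, of differentials of symmetries on $O$, then $G$ is a symmetry on $O$. The combination may be a finite sum or an integral of a smooth family over a compact interval. In particular, a smooth function of finitely many symmetries is a symmetry.
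\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\psi^\sigma$ be the local flow. Suppose it is defined on an open set $V\subset O$ for $\sigma$ in an interval containing $0$. For $K\in C_c^\infty(V)$ we have
$$\frac d{d\sigma}\int_BK\circ\psi^{-\sigma}=-\int_BX_F(K\circ\psi^{-\sigma})\,.$$
If the flow preserves $B$, the left side vanishes, so $F$ is a symmetry. If $F$ is a symmetry, the right side vanishes. Then $\psi^{-\sigma}(B)$ and $B$ agree almost everywhere in $V$, and hence everywhere in $V$.

(ii) The distribution $X_G\one_B$ is the same combination of distributions which vanish.
\end{proof}

\subsection{Commuting sets}

Commutation enters the proof of Theorem \ref{thm:main} only through the next lemma.

\begin{lemma}\label{lem:free}
Let a closed set $A$ commute with a compact set $B$. Then every point of $B^\sharp\setminus A$ is a free point of $B^\sharp$.
\end{lemma}

\begin{proof}
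Write $A=f^{-1}(0)$ and $B=g^{-1}(0)$ with $\{f,g\}=0$. After squaring we may assume $f,g\geq0$. Choose a precompact open neighborhood $V$ of $B$, and $b>0$ with $g>b$ on $\partial V$. Given $z\in B^\sharp\setminus A$, take smooth functions $\alpha,\beta$ on $\R$ such that $\alpha=0$ near $0$, $\alpha(f(z))=1$, $\beta(0)=1$, and $\beta=0$ on $[b,\infty)$. Let $F=\alpha(f)\beta(g)$ on $V$, extended by zero. Then $F$ has compact support disjoint from $A$, $F(z)=1$, and $\{F,g\}=0$. Its flow preserves $B$, and therefore $B^\sharp$.
\end{proof}

\subsection{Obstructions to symplectophagy}

In this subsection $B$ is compact and full, and $A$ is closed.

\begin{prop}\label{prop:weak}
Let $Z\subset B$ be a closed invariant set. If the minimum of the rank on $Z$ is attained at a free point, then there is no weak symplectophagy of $B$ into $A$.
\end{prop}

\begin{proof}
Suppose $(\phi_t)_t$ is one, and apply Theorem \ref{thm:persistence} at this free point $z$. Alternative (ii) would give a point of $Z$ of smaller rank. Hence (i) holds, and $z\in\phi_1(B)\subset A$. But free points do not lie in $A$.
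\end{proof}

\begin{prop}\label{prop:genuine}
Assume that all points of $B\setminus A$ are free. If there is a genuine symplectophagy of $B$ into $A$, then $B\subset A$.
\end{prop}

\begin{proof}
Otherwise choose $z$ of least rank among the points of $B\setminus A$, and apply Theorem \ref{thm:persistence}. Alternative (i) gives $z\in\phi_1(B)\subset A$. In alternative (ii), the point $y\in B$ has smaller rank than $z$, so $y\in A\cap B$. Since the symplectophagy is genuine, $z=\phi_T(y)\in A$. Both conclusions contradict the choice of $z$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Let $(\phi_t)_t$ be a genuine symplectophagy of $B$ into $A$. In the open set $M\setminus A$ we have $\phi_t(B)\subset B$, and hence also $\phi_t(B^\sharp)=\phi_t(B)^\sharp\subset B^\sharp$. So $(\phi_t)_t$ is a genuine symplectophagy of $B^\sharp$ into $A$. Lemma \ref{lem:free} and Proposition \ref{prop:genuine} give $B^\sharp\subset A$, and therefore $\Vol(B\setminus A)=0$. \qed

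\subsection{Proof of Theorem \ref{thm:ball}}

(i)$\Rightarrow$(ii). Interior points of $Y$ have rank $2n$. Boundary points have rank $2n-1$: flows preserving $Y$ are tangent to the sphere, and the generators of $U(n)$, cut off outside $Y$, span its tangent spaces.

After a unitary change of coordinates, the closed set $X$ misses the circle $\Phi^{-1}(b,0,\dots,0)$. A bump function supported near $(b,0,\dots,0)$, composed with $\Phi$, shows that the points of this circle are free. Now apply Proposition \ref{prop:weak} with $Z=Y$.

(ii)$\Rightarrow$(i). Suppose $W$ contains no Hopf circle. Let $\mu=\pi\|z\|^2$. Its flow $R_\sigma$ has period $1$, and its orbits on $\partial Y$ are the Hopf circles. Choose a smooth $u\geq0$ on $\partial Y$ with zero set $W$. Its average $\bar u$ along the circles is positive, and $v=1-u/\bar u$ has average zero along each circle. Integration by parts shows that
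$$H=\int_0^1\sigma\,(v\circ R_\sigma)\,d\sigma$$
satisfies $X_\mu H=v$. Extend $H$ to a compactly supported function on $\C^n$, with flow $\phi_t$. On $W$ we have $X_H\mu=-X_\mu H=-1$.

Hence there are an open set $N\supset W$ and $\tau>0$ such that $\mu\circ\phi_t^{-1}>\mu$ on $N$ for $0<t\leq\tau$. It follows that $\phi_t(Y)\cap N\subset Y$ for $0\leq t\leq\tau$, and that $\phi_\tau(Y)\cap W=\varnothing$. The set
$$X=\Big(\bigcup_{0\leq t\leq\tau}\phi_t(Y)\Big)\setminus\big(N\setminus\phi_\tau(Y)\big)$$
is compact and disjoint from $W$, and $(\phi_{\tau t})_t$ is a weak symplectophagy of $Y$ into $X$. \qed

\subsection{Proofs of Theorems \ref{thm:toric} and \ref{thm:appl}}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Put $B=\Phi^{-1}(B')$ and $L=\Phi^{-1}(p)$, and let $A$ be a closed set disjoint from $L$. Use action-angle coordinates $(I,\theta)\in\R^n\times\R^n/\Z^n$ near $L$.

(i) Assume $\phi_t(B)\subset A\cup B$ for all $t$. The set of $t$ with $\phi_t(L)=L$ is closed and contains $0$. If $t$ is near a point of this set, then $\phi_t(L)$ misses $A$ and so lies in $B$. Since the isotopy is Hamiltonian, $\phi_t(L)$ is a graph $\{I=p+dS(\theta)\}$ for a function $S$ on the torus. The map $p+dS$ takes values in $B'$ and has mean $p$. As $p$ is extreme, $dS=0$. So our set is also open, and $\phi_1(L)=L\not\subset A$.

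(ii) Here $B$ is the closure of its interior, so it is full. Let $F\in\cS(B)$, and let $F_m(I)$, $m\in\Z^n$, be its Fourier coefficients in $\theta$. Taking Fourier coefficients in $X_F\one_B=0$ gives $F_m\,\partial_m\one_{B'}=0$, where $\partial_m$ is the derivative in the direction $m$. If $F_m(p)\neq0$ for some $m\neq0$, then $\partial_m\one_{B'}=0$ near $p$. As in Lemma \ref{lem:sym}(i), this makes $B'$ rationally ruled at $p$, contrary to assumption.

Therefore $F$ is constant on the Lagrangian $L$, and its flow preserves $L$. Thus $L$ is invariant. The rank is constant on $L$, because the torus action preserves $B$. The points of $L$ are free, as one sees using functions of $\Phi$. Proposition \ref{prop:weak} applies with $Z=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:appl}]
Item (i) is Theorem \ref{thm:toric}(i) with $p=(c,\epsilon_2,\dots,\epsilon_n)$.

For (ii), let $Z$ be the product of the outer boundary sphere of $S$ with the boundary circles of all the factors of $Y$. It is a connected component of the set of deepest corner points of the manifold with corners $S\times Y$, so it is invariant. The group $U(k)\times U(1)^n$ preserves $S\times Y$ and acts transitively on $Z$, so the rank is constant on $Z$. Since $Z$ is toric and misses the target, its points are free. Apply Proposition \ref{prop:weak}.
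\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

The set $B$ will be a family of thickened annuli over an infinite strip. Each annulus is very narrow along an arc $J$. We first push this narrow part into $A$, then lift it out of the way, and finally push in the rest. For the first push, the inward flux through the lower boundary is offset by sliding along the strip, and the outward flux through the upper boundary is caught by two flaps.

We work in $M=M_1\times M_2$, where $M_1=(\R/10\Z)\times\R^3$ has coordinates $(\theta,s,x,y)$ and $M_2=(\R/\Z)\times\R^3$ has coordinates $(u,v,r,\rho)$. Hamilton's equations are $\dot\theta=\partial_sH$, $\dot s=-\partial_\theta H$, and likewise for the pairs $(x,y)$, $(u,v)$, $(r,\rho)$. We will use repeatedly that a countable sum of compactly supported smooth functions, with positive coefficients decreasing fast enough, converges in $C^\infty$.

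\subsubsection{The flaps}

Consider the disjoint quadrilaterals
$$Q_1=\{0\leq x\leq1,\ 0\leq\theta\leq4-2x\}\,,\qquad Q_2=\{0\leq x\leq1,\ 5-2x\leq\theta\leq7\}\,.$$
Let $P=P_0\cup P_1\cup P_2\subset\{y=0\}\subset M_1$, where
$$P_0=\{0\leq x\leq1,\ s\leq0\}\,,\qquad P_i=\{(\theta,x)\in Q_i,\ s\leq1\}\quad(i=1,2)\,.$$
Put $J=[8,9]\subset\R/10\Z$. Choose smooth functions $h(\theta)$, $\kappa(\theta,x)$, $\beta(s)$ with values in $[0,1]$ such that:
\begin{itemize}
\item $h(0)=h(4)=1$, $h(3)=h(7)=0$, $\{h'<0\}\subset(0,2)\cup(5,7)$, and $h'>0$ on $J$;
\item $\kappa=1$ near $Q_1$ and $\kappa=0$ near $Q_2$;
\item $\beta=1$ for $s\leq\frac13$ and $\beta=0$ for $s\geq\frac23$.
\end{itemize}
With $\Lambda=\max|\beta'|\cdot\max|h'|$, define
$$H_1=\beta h+(1-\beta)\kappa+\Lambda y(1-\kappa-x)\,.$$

\begin{lemma}\label{lem:flaps}
The sets $P_1$, $P_2$ and $P$ are forward invariant under the flow of $H_1$.
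\end{lemma}

\begin{proof}
Near $P$ in $\{y=0\}$ the equations read
$$\dot\theta=\beta'(h-\kappa)\,,\qquad\dot s=-\beta h'\,,\qquad\dot x=\Lambda(1-\kappa-x)\,,\qquad\dot y=0\,.$$
For the convex polyhedra $P_1,P_2$ it suffices to check that the field does not point outward along any facet. We have $\dot x\geq0$ at $x=0$, $\dot x\leq0$ at $x=1$, and $\dot s=0$ at $s=1$. On the facets $\theta=0$ and $\theta=7$ we have $h=\kappa$, so $\dot\theta=0$. On the slanted facets of $P_1$ and $P_2$ we have, respectively,
\begin{align*}
\dot\theta+2\dot x&=\beta'\cdot\big(h(4-2x)-h(4)\big)-2\Lambda x\leq0\,,\\
\dot\theta+2\dot x&=\beta'\cdot\big(h(5-2x)-h(3)\big)+2\Lambda(1-x)\geq0\,.
\end{align*}
Finally, take a point of $P_0$. If $h'(\theta)<0$, it lies in $P_1\cup P_2$. Otherwise $\theta$ stays constant, $s$ does not increase, and the point stays in $P_0$.
\end{proof}

\subsubsection{The set $B$}

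Identify the strip $\Omega=\R\times(0,1)$ with its image under the symplectic embedding
$$p=(p_1,p_2)\mapsto(p_1\bmod1,\ p_2,\ \tanh p_1,\ 0)\in M_2\,.$$
Its closure $\ol\Omega$ is compact, and $\Omega$ is open in $\ol\Omega$. The flow of $H_2=v+\rho(1-r^2)$ preserves $\Omega$ and $\ol\Omega\setminus\Omega$, and on $\Omega$ it is given by $\dot p=(1,0)$. By the symplectic neighborhood theorem there is an open set $\cN\subset M_2$ with split symplectic coordinates $(p,w)\in\Omega\times\C$, such that $\cN\cap\ol\Omega=\Omega=\{w=0\}$.

Let $c(\theta)\geq0$ be smooth with zero set $J$, and let $m(p_1)=2-\tanh p_1$. We define $\delta\in C^\infty(M_2)$ as a sum of nonnegative functions $a_j(p)b_j(w)$, each compactly supported in $\cN$, with $b_j=1$ near $0$ and $\bigcup_j\{a_j>0\}=\Omega$. Then $\delta>0$ on $\Omega$, the field $X_\delta$ is tangent to $\Omega$, and $\delta$ and $d\delta$ vanish on $\ol\Omega\setminus\Omega$. Taking the $a_j$ small, we arrange that for $p\in\Omega$ and all $\theta$,
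\begin{equation}\label{eq:gamma}
|X_\delta(p)|\leq\tfrac12\,,\qquad\gamma(\theta,p):=\delta(p)h'(\theta)+\tfrac12c(\theta)|m'(p_1)|>0\,.
\end{equation}
Here norms are Euclidean in $p$. The second condition can be met because $c$ has a positive lower bound on $\{h'\leq0\}$.

Consider $H=H_2+\delta H_1$ on $M$. Its vector field is $(\delta X_{H_1},\,X_{H_2}+H_1X_\delta)$. Its flow preserves $M_1\times(\ol\Omega\setminus\Omega)$ and $M_1\times\Omega$. By Lemma \ref{lem:flaps}, the set $P\times\ol\Omega$ is forward invariant, and the field is bounded on it.

Along a trajectory in $P\times\Omega$, the angle $\theta$ changes only inside the forward invariant set $(P_1\cup P_2)\times\Omega$, where $\theta\in[0,7]$. So if $\theta\in J$ at time $1$, then during $[0,1]$ the angle is constant, $s\leq0$, and
\begin{equation}\label{eq:low}
\dot s=-\delta(p)h'(\theta)\,,\qquad\dot p=(1,0)+h(\theta)X_\delta(p)\,.
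\end{equation}
The total decrease of $s$ is then a positive continuous function of $(\theta,p(1))\in J\times\Omega$. Let $\ell(p(1))$ be its minimum over $\theta\in J$. Choose a smooth function $\epsilon$ on $\Omega$, again as a sum of small bump functions, such that
\begin{equation}\label{eq:eps}
0<\epsilon\leq\min(1,\ell)\,,\qquad2|\nabla\epsilon|<\min_\theta\gamma(\theta,\cdot)\,.
\end{equation}
Define the bounded positive function $d(\theta,p)=c(\theta)m(p_1)+\epsilon(p)$, and set
$$E=\{s>-d(\theta,p)\}\subset M_1\times\Omega\,,\qquad U=E\cap(P\times\Omega)\,,\qquad B=\ol U\,,$$
$$D_0=(M_1\times\ol\Omega)\setminus E\,,\qquad D=D_0\cup\{x\geq2\}\,.$$
Then $B$ is compact, $D$ is closed, $U\cap D=\varnothing$, and $B\subset P\times\ol\Omega\subset U\cup D_0$.

\subsubsection{The isotopy}

\begin{lemma}\label{lem:isotopy}
There is a compactly supported Hamiltonian isotopy with $\phi_1(B)\subset D$, such that $\phi_t(B)\subset U\cup D$ and $\phi_t(B\setminus U)\subset D$ for all $t$.
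\end{lemma}

\begin{proof}
We apply three flows to $B$ in succession, each for time $1$. The isotopy is their concatenation, smoothly reparametrized and cut off away from the trace of $B$.

The first flow is that of $H$. It keeps $B$ in $P\times\ol\Omega$. At a point of $P\times\Omega$ with $s=-d$ we have $\dot\theta=0$, and \eqref{eq:low} holds. Thus $\dot p_1\geq\frac12$ and $|\dot p|\leq2$ there. Since $m'<0$, \eqref{eq:gamma} and \eqref{eq:eps} give
$$\dot s+\dot d=-\delta h'+c\,m'\dot p_1+\nabla\epsilon\cdot\dot p\leq-\gamma+2|\nabla\epsilon|<0\,.$$
Hence the points of $B\setminus U\subset D_0$ stay in $D_0$. Over $J$ we have $d=\epsilon\leq\ell$, so at the end all points of the image with $\theta\in J$ lie in $D_0$.

The second flow is that of $yk_1(\theta)$, where $k_1\geq0$ is supported in $J$ and equals $2$ on a nonempty open arc $J'\subset J$. On $\{y=0\}$ it only adds $tk_1(\theta)$ to $x$. The points which move lie in $D_0$ and stay there. At the end, those with $\theta\in J'$ have $x\geq2$.

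The third flow is that of a function $k_2(\theta)$ with $k_2'\geq1+\sup d$ outside $J'$. It only subtracts $tk_2'(\theta)$ from $s$. The points with $\theta\in J'$ stay in $\{x\geq2\}$. Every other point lies in $D_0$ or in $P\times\ol\Omega$, and each of these two sets is preserved when $s$ decreases. At the end these points have $s\leq-\sup d$, so they lie in $D_0$.
\end{proof}

\subsubsection{The set $A$}

It remains to find a closed set $A\supset D$ which is disjoint from $U$ and commutes with $B$. Indeed, then $A\cap B=B\setminus U$, so Lemma \ref{lem:isotopy} provides a genuine symplectophagy, while $B\setminus A=U\neq\varnothing$.

The open set $O=\{s>-d(\theta,p),\ x<2\}\subset M_1\times\cN$ is disjoint from $D$, and $O\cap B=U$. Choose smooth nonnegative functions as follows:
\begin{itemize}
\item $f_1(p)$ is proper on $\Omega$;
\item $f_2$ is defined on $(-\infty,1)$, vanishes on $(-\infty,\frac12]$, and tends to $\infty$ at $1$;
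\item $g_1(x,y)$ has zero set $[0,1]\times\{0\}$;
\item $g_2(\theta,s,x)$ has zero set $\{s\leq0\}\cup\{(\theta,x)\in Q_1\cup Q_2,\ s\leq1\}$.
\end{itemize}
On $O$ put
$$F=f_1(p)+f_2(-s/d)\,,\qquad G=|w|^2+g_1+g_2\,.$$
Then $G^{-1}(0)=U$ and $F|_U$ is proper. Moreover $\{F,G\}=0$. Indeed, $F$ depends only on $(\theta,s,p)$, so it commutes with $|w|^2$ and with $g_1$. It commutes with $g_2$ because $g_2=0$ where $s<0$, and $F=f_1(p)$ where $s>-d/2$.

For each integer $j\geq0$ choose a compact neighborhood $V_j$ of $U\cap\{j\leq F\leq j+1\}$ which lies in $O\cap\{j-1<F<j+2\}$ and within distance $1/(j+1)$ of $U$. Let $V=\bigcup_jV_j$. Then $U\subset\Int V$, the function $F|_V$ is proper, and $\ol V\subset V\cup B$. Since $G>0$ on $V\setminus\Int V$, properness gives a continuous $\eta\colon\R\to(0,\infty)$ with $G>2\eta(F)$ there. For $i=1,2$ put
$$\Delta_i=\{(a,b)\in\R^2\,|\,b<i\eta(a)\}\,,\qquad O_i=V\cap(F,G)^{-1}(\Delta_i)\,.$$
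The $O_i$ are open neighborhoods of $U$, the map $(F,G)\colon O_2\to\Delta_2$ is proper, and $\ol O_1\subset O_2\cup B$. So compactly supported functions on $\Delta_2$ pull back to compactly supported functions on $O_2$. Extended by zero, these commute pairwise.

Summing pullbacks of bump functions supported in $\Delta_1$, we obtain $f\geq0$ with $\{f>0\}=O_1$. Next we sum pullbacks of bump functions supported in $\Delta_2\cap\{b>0\}$, together with bump functions supported in $M\setminus(\ol O_1\cup B)$. This gives $g\geq0$ with
$$\{g>0\}=(O_2\setminus U)\cup\big(M\setminus(\ol O_1\cup B)\big)=M\setminus B\,.$$
Each summand of $f$ commutes with each summand of $g$. Hence $A=M\setminus O_1$ commutes with $B$, as required.

Finally, $\ol V$ and the support of the isotopy lie in a region $\{|s|<R,\ |v|<R\}$, which embeds symplectically in $\C^4$. We may therefore carry out the previous paragraph in $\C^4$. Make $g$ a positive constant outside a large ball, keeping its zero set and its values near $\ol O_1$. Add to $f$ a nonnegative function whose zero set is a still larger ball containing the trace of $B$. The functions still commute, and $A$ is replaced by its intersection with that ball, which is compact. \qed

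\section{Propagation and persistence}\label{s:pers}

In this section we prove Theorem \ref{thm:persistence}, and we keep its hypotheses throughout. Put $N=M\setminus A$ and $B_t=\phi_t(B)$, so that
\begin{equation}\label{eq:onesided}
\one_B-\one_{B_t}\geq0\quad\text{on }N\,.
\end{equation}
Since $B$ is compact, we may assume that the isotopy is compactly supported.

\paragraph*{Overview of the proof} We follow the region of $N$ where $B_t$ still coincides with $B$. Section \ref{ss:prop} shows that it shrinks with finite speed, when measured by symmetries of $B$. Section \ref{ss:rest} shows that it shrinks at most exponentially around a point at which the isotopy is at rest. Section \ref{ss:end} shows that, unless the rank drops, we can bring $z$ to rest without changing the sets $B_t$.

\subsection{Finite speed of propagation}\label{ss:prop}

\begin{defin}
A \tb{generator} on a closed interval $I\subset[0,1]$ is a smooth family of functions $(H_t)_{t\in I}$, supported in a fixed compact set, such that
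$$\frac d{dt}\int_{B_t}K=\int_{B_t}X_{H_t}K\quad\text{for all }K\in C_c^\infty(M)\,.$$
An \tb{anchor at time $t$} is a nonnegative $F\in\cS(B)$ with $\supp F\subset N$, such that $B_t$ and $B$ coincide in $\{F>0\}$. A point is \tb{anchored at time $t$} if some anchor at time $t$ is positive at it.
\end{defin}

The Hamiltonian of the isotopy is a generator. Adding to $H_t$ a smooth family of symmetries of $B_t$, supported in a fixed compact set, gives another generator.

\begin{lemma}\label{lem:energy}
Let $H$ be a generator on $[t_0,t_1]$. Let $(F_t)_{t\in[t_0,t_1]}$ be a smooth family of nonnegative elements of $\cS(B)$, supported in a fixed compact subset of $N$, with
$$\partial_tF_t+X_{H_t}F_t\leq0\,.$$
If $F_{t_0}$ is an anchor at time $t_0$, then $F_t$ is an anchor at time $t$ for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
The function $m(t)=\int F_t\,(\one_B-\one_{B_t})$ is nonnegative by \eqref{eq:onesided}, and $m(t_0)=0$. Since $F_t$ is a symmetry,
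$$\int_BX_{H_t}F_t=-\int_BX_{F_t}H_t=0\,.$$
Consequently
$$m'(t)=\int_B\partial_tF_t-\int_{B_t}(\partial_tF_t+X_{H_t}F_t)=\int(\partial_tF_t+X_{H_t}F_t)(\one_B-\one_{B_t})\leq0\,.$$
Thus $m\equiv0$. The full sets $B_t$ and $B$ agree almost everywhere in $\{F_t>0\}$, and hence everywhere in it.
\end{proof}

\begin{lemma}\label{lem:short}
Let $H$ be a generator on $[t_0,t_1]$, where $t_0<t_1$. Let $F$ be an anchor at time $t_0$, and let $z\in O:=\{F>0\}$. Then:
\begin{enumerate}
\item $z$ is anchored at all times $t\geq t_0$ sufficiently close to $t_0$;
\item $H_{t_0}$ is a symmetry of $B$ on $O$;
\item $X_{H_{t_0}}(z)\in\cD_z(B)=\cD_z(B_{t_0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\geq0$ be a smooth nondecreasing function with zero set $(-\infty,0]$, and let $C=\max|X_{H_t}F|$, the maximum being over $[t_0,t_1]\times M$. By Lemma \ref{lem:energy}, the function $\chi(F-C(t-t_0))$ is an anchor at time $t$. This proves (i).

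It also shows that, given $K\in C_c^\infty(O)$, we have $B_t=B$ on $\supp K$ for all $t$ close to $t_0$. Differentiating $\int_{B_t}K$ at $t_0$ yields $\int_BX_{H_{t_0}}K=0$, which is (ii).

For (iii), note that $B$ and $B_{t_0}$ have the same symmetries on $O$. Choose a smooth $\alpha$ with $\alpha=0$ near $0$ and $\alpha=1$ near $F(z)$. If $K$ is a symmetry on $O$, then $\alpha(F)K$ is one too, by Lemma \ref{lem:sym}. It has compact support in $O$, so it belongs to both $\cS(B)$ and $\cS(B_{t_0})$, and it equals $K$ near $z$. Hence both spaces in (iii) consist of the vectors $X_K(z)$, where $K$ runs over the symmetries on $O$. Now use (ii).
\end{proof}

\subsection{Points at rest}\label{ss:rest}

\begin{prop}\label{prop:rest}
Let $H$ be a generator on $[t_0,t_1]$ with $X_{H_t}(z)=0$ for all $t$. If $z$ is anchored at time $t_0$, then it is anchored at time $t_1$.
\end{prop}

Fix a Riemannian metric on $M$, and let $\|\cdot\|$ be the supremum norm. Choose $L\geq0$ such that, for every fixed $t$, the flow $\psi^\sigma$ of the function $H_t$ satisfies $\|d\psi^\sigma\|\leq e^{L|\sigma|}$. Put $C=e^L\max_t\|\partial_tX_{H_t}\|$. The point of the following claim is that the loss in one time step is quadratic.

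\begin{claim}\label{claim:step}
Let $\tau>0$ and $[t,t+\tau]\subset[t_0,t_1]$. Let $F$ be an anchor at time $t$ with $e^{L\tau}\|dF\|\leq e^L$. Then there is an anchor $F'$ at time $t+\tau$ with
$$\|dF'\|\leq e^{L\tau}\|dF\|\,,\qquad F'(z)\geq F(z)-(C+3)\tau^2\,.$$
\end{claim}

\begin{proof}[Proof of Proposition \ref{prop:rest}]
Take an anchor $F$ at time $t_0$ with $F(z)>0$, scaled so that $\|dF\|\leq1$. Apply the claim $k$ times with $\tau=(t_1-t_0)/k$. This is allowed, since $k\tau\leq1$. We obtain an anchor at time $t_1$ whose value at $z$ is at least $F(z)-(C+3)/k$. This is positive for large $k$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:step}]
Let $\psi^\sigma$ be the flow of the fixed function $H_t$. For $\sigma\in[0,\tau]$ we will smooth the function
$$m_\sigma=\min_{0\leq\rho\leq\sigma}F\circ\psi^{-\rho}\,.$$
Since $\psi^\rho$ fixes $z$, we have $m_\sigma(z)=F(z)$. For $\lambda>0$ put
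$$u_\rho=\exp(-\lambda F\circ\psi^{-\rho})\,,\qquad E_\sigma=u_\sigma+\int_0^\sigma u_\rho\,d\rho\,,\qquad W_\sigma=-\frac1\lambda\log E_\sigma\,.$$
Then $W$ is smooth and $W_0=F$. We need three further properties.

First, $dW_\sigma$ is at each point a weighted average of the differentials $d(F\circ\psi^{-\rho})$, $0\leq\rho\leq\sigma$, with smooth weights. In particular $\|dW_\sigma\|\leq e^{L\tau}\|dF\|\leq e^L$.

Second, $\partial_\rho u_\rho=-X_{H_t}u_\rho$ implies $(\partial_\sigma+X_{H_t})E_\sigma=u_0>0$. Therefore $(\partial_\sigma+X_{H_t})W_\sigma\leq0$, and by the choice of $C$,
\begin{equation}\label{eq:sub}
(\partial_\sigma+X_{H_{t+\sigma}})W_\sigma\leq\|X_{H_{t+\sigma}}-X_{H_t}\|\,\|dW_\sigma\|\leq C\tau\,.
\end{equation}

Third, $W_\sigma\to m_\sigma$ uniformly on $[0,\tau]\times M$ as $\lambda\to\infty$. To see this, note that $E_\sigma$ is the integral of $u_\rho$ against the sum of Lebesgue measure on $[0,\sigma]$ and a unit mass at $\sigma$. This measure has total mass at most $2$. For $\eta\in(0,1)$, it gives mass at least $\eta$ to the closed $\eta$-neighborhood of any point of $[0,\sigma]$. Since $F\circ\psi^{-\rho}$ is Lipschitz in $\rho$ with constant $\|X_{H_t}F\|$, we get
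$$-\frac{\log2}\lambda\leq W_\sigma-m_\sigma\leq\eta\|X_{H_t}F\|+\frac{\log(1/\eta)}\lambda\,.$$
Fix $\lambda$ so large that $|W_\sigma-m_\sigma|\leq\tau^2/2$.

Choose a smooth function $\chi$ vanishing on $(-\infty,0]$, with $0\leq\chi'\leq1$ and $\chi(a)\geq a-\tau^2$ for all $a$. Define
$$F_{t+\sigma}=\chi(W_\sigma-C\tau\sigma-\tau^2)\,,\qquad0\leq\sigma\leq\tau\,.$$
We check the hypotheses of Lemma \ref{lem:energy}. The differential inequality follows from \eqref{eq:sub}, and $F_t=\chi(F-\tau^2)$ is an anchor at time $t$.

Let $q\in\supp F_{t+\sigma}$. Then $W_\sigma(q)\geq\tau^2$, so $m_\sigma(q)>0$. In particular $q\in\supp F$, a compact subset of $N$. Moreover, $q$ has a neighborhood $V$ with $\psi^{-\rho}(V)\subset\{F>0\}$ for all $\rho\in[0,\sigma]$. By Lemma \ref{lem:short}(ii), $H_t$ is a symmetry of $B$ on $\{F>0\}$. So Lemma \ref{lem:sym}(i) gives
$$\psi^{-\rho}(B\cap V)=B\cap\psi^{-\rho}(V)\quad\text{for }0\leq\rho\leq\sigma\,.$$
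Since $\psi^{-\rho}$ is symplectic, each $F\circ\psi^{-\rho}$ is a symmetry of $B$ on $V$. By Lemma \ref{lem:sym}(ii), so are $W_\sigma$ and $F_{t+\sigma}$. Thus $F_{t+\sigma}$ is a symmetry near every point of its support, that is, $F_{t+\sigma}\in\cS(B)$.

By Lemma \ref{lem:energy}, $F'=F_{t+\tau}$ is an anchor at time $t+\tau$. It satisfies $\|dF'\|\leq\|dW_\tau\|\leq e^{L\tau}\|dF\|$, and
$$F'(z)\geq W_\tau(z)-(C+2)\tau^2\geq F(z)-(C+3)\tau^2\,.$$
This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:persistence}}\label{ss:end}

Let $H$ be the Hamiltonian of $(\phi_t)_t$. If $F\in\cS(B)$ shows that $z$ is free, then $F^2$ is an anchor at time $0$ which is positive at $z$. Put
$$T=\sup\{t\in[0,1]\,|\,z\text{ is anchored at all times in }[0,t]\}\,.$$
By Lemma \ref{lem:short}(i), $T>0$. If $z$ is anchored at time $T$, the same lemma forces $T=1$, and alternative (i) holds. Assume from now on that $z$ is not anchored at time $T$. We will prove alternative (ii).

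Let $y(t)=\phi_t^{-1}(z)$ and $r=\rk(z)$. Since $\cS(B_t)=\{F\circ\phi_t^{-1}\,|\,F\in\cS(B)\}$, the differential $d\phi_t$ maps $\cD_{y(t)}(B)$ onto $\cD_z(B_t)$. Differentiating $\phi_t(y(t))=z$ gives
\begin{equation}\label{eq:ydot}
d\phi_t(\dot y(t))=-X_{H_t}(z)\,.
\end{equation}
Hence Lemma \ref{lem:short}(iii) implies that
\begin{equation}\label{eq:rank}
\rk(y(t))=r\quad\text{and}\quad\dot y(t)\in\cD_{y(t)}(B)\qquad\text{for }0\leq t<T\,.
\end{equation}

Suppose $t_*\in[0,T]$ satisfies $\rk(y(t_*))\geq r$. Choose $F_1,\dots,F_r\in\cS(B)$ whose vector fields are independent at $y(t_*)$. They remain independent at $y(t)$ for $t$ in a closed interval $I$ which is a neighborhood of $t_*$ in $[0,T]$. Let $a_i(t)$ be the coefficients of the orthogonal projection of $\dot y(t)$ onto their span. These are smooth functions on $I$. By \eqref{eq:rank}, the projection equals $\dot y(t)$ for $t<T$, and by continuity it does so on all of $I$. Thus
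\begin{equation}\label{eq:K}
\dot y(t)=X_{K_t}(y(t))\quad\text{on }I\,,\qquad\text{where }K_t=\sum_{i=1}^ra_i(t)F_i\in\cS(B)\,.
\end{equation}

First we use this for $t_*<T$. Let $Z$ be a closed invariant set containing $z$. The flow of $(K_t)_{t\in I}$ is a uniform limit of compositions of flows of elements of $\cS(B)$, so it preserves $Z$ in both directions of time. By \eqref{eq:K}, the set of $t\in[0,T)$ with $y(t)\in Z$ is open. It is also closed and contains $0$. Therefore $y(t)\in Z$ for all $t<T$, and so $y(T)\in Z$.

It remains to show that $\rk(y(T))<r$. If not, then \eqref{eq:K} is available with $t_*=T$, on an interval $I=[t_0,T]$ with $t_0<T$. Since $K_t\circ\phi_t^{-1}$ is a symmetry of $B_t$, the family
$$H'_t=H_t+K_t\circ\phi_t^{-1}$$
is a generator on $I$. By \eqref{eq:K} and \eqref{eq:ydot},
$$X_{H'_t}(z)=X_{H_t}(z)+d\phi_t(\dot y(t))=0\,.$$
As $z$ is anchored at time $t_0$, Proposition \ref{prop:rest} shows that it is anchored at time $T$. This contradicts our assumption and completes the proof. \qed

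\end{document}
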